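\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\nrm}[1]{\|#1\|_2}
\newcommand{\eps}{\varepsilon_M}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{The Worst-Case Loss of Orthogonality in Classical Gram--Schmidt}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

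\begin{abstract}
The worst-case loss of orthogonality of the standard classical Gram--Schmidt algorithm is determined. For a matrix with $n$ columns and condition number $\kappa$, in floating point arithmetic with machine unit $\eps$, the computed $Q$ satisfies $\nrm{I-Q^TQ}=O(\eps\kappa^{\lfloor 2n/3\rfloor})$, where the constant depends on the dimensions. The exponent is attained for every $n\ge3$. It replaces the exponent $n-1$ of Kie{\l}basi\'nski [Mat. Stos., 2:15--35, 1974].

Good conditioning does not protect the algorithm. In double precision it produces $\nrm{I-Q^TQ}>0.1$ for an explicit $108\times106$ matrix with $\kappa<6$, and a similar matrix exists in every higher precision. Thus no bound of the form $\eps\,\mathrm{poly}(m,n)f(\kappa)$ holds for any function $f$. No such bound holds for selective reorthogonalization with any fixed threshold greater than one either. For the block algorithm with $s$ blocks, the known exponent $s-1$ is shown to be sharp. The lower bounds are proved for binary round-to-nearest arithmetic and every order of summation.
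\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $A\in\Real^{m\times n}$, $m\ge n$, have full column rank and condition number $\kappa=\nrm{A}/\sigma_{\min}(A)$. Classical Gram--Schmidt (CGS) computes a factorization
\[
A=QR
\]
by projecting each column of $A$ once against the columns of $Q$ already found and normalizing the result. We ask how large the loss of orthogonality
\[
\omega=\nrm{I_n-Q^TQ}
\]
can be when this is done in floating point arithmetic with machine unit $\eps$.

Good bounds are available for the other standard Gram--Schmidt algorithms. Apart from polynomial factors in $m$ and $n$, modified Gram--Schmidt gives $\omega=O(\eps\kappa)$ \cite{Bjo67}. CGS with a second projection at every step (CGS2) gives $\omega=O(\eps)$ for numerically nonsingular $A$ \cite{Abd71,Gir05}. Barlow and Smoktunowicz \cite{BaSm13} proved the same for its block form under a weaker hypothesis. The second projection doubles the work, so one would like to know exactly what is risked by omitting it, always or on steps that look harmless.

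For CGS itself the general bound is $O(\eps\kappa^{n-1})$, which goes back to Kie{\l}basi\'nski \cite{Kie74}. Giraud et al.\ \cite{Gir05} stated the bound $O(\eps\kappa^2)$, which is still often quoted. Smoktunowicz, Barlow and Langou \cite{SBL06} then showed that this bound belongs to a different algorithm, CGS--P, which obtains the diagonal of $R$ from a Pythagorean formula. For the standard algorithm they observed $\omega\approx10^{-3}$ on a $200\times200$ ``glued'' matrix with $\kappa\approx507$. To our knowledge, neither the true exponent of $\kappa$ nor the existence of a bound polynomial in $m$, $n$ and $\kappa$ has been settled. We settle both.

First, for $n\ge2$,
\begin{equation}
\omega\le 12(m+4)\sqrt n\;\eps\,(20\kappa)^{\lfloor 2n/3\rfloor}
\label{eq:upper}
\end{equation}
whenever the right side is at most $1/2$ (Theorem \ref{thm:upper}). Conversely, for every $n\ge3$ and every $\kappa_0$ above an absolute constant, some $(n+1)\times n$ matrix with $\kappa\le\kappa_0$ gives
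\begin{equation}
\omega\ge c\,\min\{1,\ \eps\,(\kappa_0/50)^{\lfloor 2n/3\rfloor}\},
\label{eq:lower}
\end{equation}
where $c>0$ is absolute (Theorem \ref{thm:lower}).

Second, exponential growth in $n$ sets in at very small condition numbers. With $\eps=2^{-t}$, consider the $(2t+2)\times2t$ matrix
\begin{equation}
A=\begin{pmatrix}
\sigma I_2&&&\\
I_2&N&&\\
&I_2&\ddots&\\
&&\ddots&N\\
&&&I_2
\end{pmatrix},\qquad
N=\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\qquad
\sigma=\fl(\sqrt{2\eps}).
\label{eq:example}
\end{equation}
In double precision, $t=53$ and $\sigma=2^{-26}$. For every $t\ge53$ this matrix has
\begin{equation}
\kappa<5.83\quad\mbox{and}\quad\omega>0.1
\label{eq:fail}
\end{equation}
(Theorem \ref{thm:example}). In contrast, a polynomial bound does hold when $\kappa$ is bounded by a constant less than $1+\sqrt2$ (Theorem \ref{thm:small}).

Third, we consider two common variants. Selective reorthogonalization \cite{DGKS76,Hof89} projects again only if the first projection shrinks the column by more than a factor $K$, typically $\sqrt2$. Giraud and Langou \cite{GiLa03} found ill-conditioned matrices that defeat this test. We prove that for each $K>1$ it is defeated by matrices whose condition numbers stay bounded as $\eps\to0$ (Theorem \ref{thm:selective}). For block CGS with $s$ blocks, Carson, Lund, Ma and Oktay \cite{CLMO24} obtained the bound $O(\eps\kappa^{s-1})$. We prove that this exponent cannot be lowered once blocks of two columns are allowed (Theorem \ref{thm:block}).

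In \S\ref{sec:algorithm} we state the algorithms and the basic rounding error relations. The bounds are proved and interpreted in \S\ref{sec:analysis}, and \S\ref{sec:conclusions} concludes.

\section{Classical Gram--Schmidt}
\label{sec:algorithm}

The arithmetic is binary with $t$-bit significands and $\eps=2^{-t}$. Operations, including the square root, are rounded to nearest. As usual, underflow and overflow are excluded. Sums may be evaluated in any order, with or without fused multiply-adds, and $\nrm{\vy}$ is computed as $\sqrt{\vy^T\vy}$. The upper bounds use only the standard model of rounding \cite[Chapter 2]{Hig02}. All quantities are the computed ones unless we say otherwise.

\medskip
\noindent{\bf Function 2.1 [One step of CGS]}
\begin{tabbing}
\textbf{function} $[\vq,r,\vs]$ = {\em cgs\_step}($U,\vb$)\\
$\vs=U^T\vb$; \ $\vy=\vb-U\vs$;\\
$r=\nrm{\vy}$; \ $\vq=\vy/r$;\\
\textbf{end}
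\end{tabbing}

Its rounding errors are measured by
\[
\eta(m,k)=3(m+4)\sqrt k\,\eps .
\]

\begin{lemma}
\label{lem:step}
Let $U\in\Real^{m\times(k-1)}$, $k\le m$, satisfy $\nrm{I-U^TU}\le1/2$, and let $\eta(m,k)\le\eta\le0.01$. If $\vy\ne0$, Function 2.1 gives
\begin{align}
\vs&=U^T\vb+\delta\vs,&\nrm{\delta\vs}&\le\tfrac12\eta\nrm{\vb},\label{eq:ds}\\
\vb+\delta\vb&=U\vs+r\vq,&\nrm{\delta\vb}&\le\eta\nrm{\vb},\label{eq:db}
\end{align}
together with $|\vq^T\vq-1|\le\eta$, $\nrm{\vs}\le1.23\nrm{\vb}$, $r\le1.03\nrm{\vb}$, and
\begin{equation}
\nrm{r\vq-(I-UU^T)\vb}\le2\eta\nrm{\vb}.
\label{eq:proj}
\end{equation}
If $\vy=0$, then \eqref{eq:db} holds with $r\vq$ replaced by zero.
\end{lemma}

\begin{proof}
We have $\nrm{U}\le1.225$, $\|U\|_F\le1.225\sqrt k$ and $\nrm{I-UU^T}\le1$. The usual bounds for inner products \cite[Chapter 3]{Hig02} give $\nrm{\delta\vs}\le1.01m\eps\|U\|_F\nrm{\vb}$. This yields \eqref{eq:ds} and the bound on $\vs$. The error in forming $\vy$ has norm at most
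\[
1.01k\eps(\nrm{\vb}+\|U\|_F\nrm{\vs})\le2.6m\sqrt k\,\eps\nrm{\vb}.
\]
Hence $\nrm{\vy}\le1.02\nrm{\vb}$ and $r\le1.03\nrm{\vb}$. Normalization gives $\nrm{r\vq-\vy}\le\eps\nrm{\vy}$ and $|\vq^T\vq-1|\le1.01(m+4)\eps$, and \eqref{eq:db} follows. The vector in \eqref{eq:proj} is $\delta\vb-U\delta\vs$.
\end{proof}

Write $A=(\va_1,\ldots,\va_n)$ and $A_k=(\va_1,\ldots,\va_k)$. In the next function $Q_0$ and $R_0$ are empty.

\medskip
\noindent{\bf Function 2.2 [Classical Gram--Schmidt (CGS)]}
\begin{tabbing}
\textbf{function} $[Q,R]$ = {\em cgs}($A$)\\
\textbf{for} \= $k=1:n$\\
\> $[\vq_k,r_{kk},\vs_k]$ = {\em cgs\_step}($Q_{k-1},\va_k$);\\
\> $Q_k=(Q_{k-1},\vq_k)$; \ $R_k=\left(\begin{array}{cc}R_{k-1}&\vs_k\\0&r_{kk}\end{array}\right)$;\\
\textbf{end}; \ $Q=Q_n$; \ $R=R_n$;\\
\textbf{end}
\end{tabbing}

Define
\[
F_k=Q_k^TQ_k-I_k,\qquad \vf_k=Q_{k-1}^T\vq_k,\qquad \vg_k=F_{k-1}\vs_k+r_{kk}\vf_k .
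\]
The norms $\nrm{F_k}$ are nondecreasing and $\nrm{F_n}=\omega$. The vector $\vg_k$ is the part of column $k$ of $F_nR$ above the diagonal.

\begin{lemma}
\label{lem:R}
Let $\eta=\eta(m,n)$ and $\sqrt n\,\eta\kappa\le0.01$. Suppose that $k-1$ steps of Function 2.2 have been completed with $\nrm{F_{k-1}}\le1/2$. Then $r_{kk}>0$, and
\begin{gather}
A_k+\Delta A_k=Q_kR_k,\qquad\nrm{\Delta A_k}\le\sqrt n\,\eta\nrm{A},\label{eq:back}\\
\nrm{R_k}\le2.2\nrm{A},\qquad\nrm{R_k^{-1}}\le1.7/\sigma_{\min}(A),\label{eq:Rbnd}\\
\nrm{\vg_j}\le4\eta\nrm{R_k},\qquad|\vq_j^T\vq_j-1|\le\eta\qquad(j\le k).\label{eq:g}
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{lem:step} applies to the first $k$ steps. It gives \eqref{eq:back}, with $r_{kk}\vq_k$ read as zero if $\vy=0$. Since $\sigma_{\min}(A_k+\Delta A_k)\ge0.99\sigma_{\min}(A)$, that case cannot occur. Also $\nrm{Q_k}^2\le1.5+1.01$, which gives the bound on $R_k^{-1}$. From $\sigma_{\min}^2(Q_{k-1})\ge1/2$,
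\[
\nrm{R_k}^2\le\nrm{R_{k-1}}^2+\nrm{\vs_k}^2+r_{kk}^2\le(2\cdot1.01^2+1.23^2+1.03^2)\nrm{A}^2 ,
\]
which completes \eqref{eq:Rbnd}. Multiplying \eqref{eq:db} at step $j$ by $Q_{j-1}^T$ shows that $\vg_j=Q_{j-1}^T\delta\vb-\delta\vs$. Hence $\nrm{\vg_j}\le2\eta\nrm{\va_j}$, and $\nrm{\va_j}\le\nrm{Q_k}\nrm{R_k}/0.99\le2\nrm{R_k}$.
\end{proof}

By \eqref{eq:back}, the matrix
\begin{equation}
H_k=R_k^TF_kR_k=(A_k+\Delta A_k)^T(A_k+\Delta A_k)-R_k^TR_k
\label{eq:H}
\end{equation}
is essentially the error in $R_k$ as a Cholesky factor. The smallness of its off-diagonal part underlies the analyses in \cite{Gir05,SBL06}. We also need to follow its diagonal entries $d_1,\ldots,d_k$.

\begin{lemma}
\label{lem:H}
The part of column $j$ of $H_k$ above the diagonal is $R_{j-1}^T\vg_j$, and
\begin{equation}
d_j=-\vs_j^TF_{j-1}\vs_j+2\vs_j^T\vg_j+r_{jj}^2(\vq_j^T\vq_j-1).
\label{eq:d1}
\end{equation}
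Moreover, let $\vx_j=R_{j-1}^{-1}\vs_j$ have entries $x_{ij}$, let $\vv_j=(-\vx_j^T,1)^T$, and let $H_j^{\rm off}$ be the off-diagonal part of $H_j$. Then
\begin{equation}
d_j+\sum_{i<j}x_{ij}^2d_i=r_{jj}^2(\vq_j^T\vq_j-1)-\vv_j^TH_j^{\rm off}\vv_j .
\label{eq:d2}
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions follow by multiplying out $R_j^TF_jR_j$ and substituting $r_{jj}\vf_j=\vg_j-F_{j-1}\vs_j$. Since $R_j\vv_j=r_{jj}\ve_j$, we have $\vv_j^TH_j\vv_j=r_{jj}^2(\vq_j^T\vq_j-1)$, which is \eqref{eq:d2}.
\end{proof}

The two variants of Function 2.2 are as follows.

\medskip
\noindent{\bf Function 2.3 [CGS with selective reorthogonalization]} Fix $K>1$ and proceed as in Function 2.2. Whenever $r_{kk}<\nrm{\va_k}/K$, apply {\em cgs\_step} again to $\vq_k$, and update $\vq_k$, $r_{kk}$ and $\vs_k$.

\medskip
\noindent{\bf Function 2.4 [Block CGS]} Partition $A=(B_1,\ldots,B_s)$. For $k=1,\ldots,s$, with $U$ the part of $Q$ already computed, form $S=U^TB_k$ and $Y=B_k-US$. The new block of $Q$ and the new diagonal block of $R$ are $[\hat Q,\hat R]=\textbf{local\_qr}(Y)$.

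\medskip
As in \cite{BaSm13}, \textbf{local\_qr} is any Q--R routine with
\[
\nrm{I-\hat Q^T\hat Q}\le L_1\eps,\qquad\nrm{Y-\hat Q\hat R}\le L_1\eps\nrm{Y},
\]
where $L_1$ depends only on the dimensions. We take $\hat R$ to have a positive diagonal, and a single column to be normalized as in Function 2.1.

\section{Error analysis of the algorithm CGS}
\label{sec:analysis}

\subsection{Upper Bounds for Function 2.2}

One step can multiply the loss of orthogonality by a factor of order $\kappa$, which leads to the exponent $n-1$. The next lemma shows that three consecutive steps can multiply it only by a factor of order $\kappa^2$.

\begin{lemma}
\label{lem:three}
Under the hypotheses of Lemma \ref{lem:R}, let $k\ge3$ and $\chi=\nrm{R_k}\nrm{R_k^{-1}}$. Then, with $\nrm{F_0}=0$,
\[
\nrm{F_k}\le20\chi^2\max\{\nrm{F_{k-3}},4\eta\}.
\]
\end{lemma}

\begin{proof}
Call the maximum $\theta$, and put $a=k-2$ and $b=k-1$. The relations we use are homogeneous in $R_k$, so assume $\nrm{R_k}=1$. Then $X=R_k^{-1}$ has norm $\chi\ge1$, while $\nrm{\vg_j}\le\theta$ and $\nrm{\vs_j}^2+r_{jj}^2\le1$.

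Equation \eqref{eq:d1} gives $|d_a|\le3\theta$, and the definition of $\vg_a$ gives $\nrm{\vf_a}\le2\theta/r_{aa}$. The last entry of $\vs_b$ is $r_{ab}$, so
\[
|\vs_b^TF_a\vs_b|\le\theta\nrm{\vs_b}^2+2|r_{ab}|\nrm{\vf_a}.
\]
Using \eqref{eq:d1} again, $|d_b|\le3\theta+4\theta|r_{ab}|/r_{aa}$. Since $a$ and $b$ are consecutive, $X_{bb}=1/r_{bb}$ and $X_{ab}=-r_{ab}/(r_{aa}r_{bb})$. Thus
\begin{equation}
|d_bX_{bb}|\le3\theta|X_{bb}|+4\theta|X_{ab}|\le7\theta\chi .
\label{eq:saving}
\end{equation}
This is where a factor $\chi$ is saved: two divisions by diagonal entries have been absorbed into one entry of $X$.

Let $H'$ be $H_k$ with $d_b$ and $d_k$ replaced by zero. It is the sum of $\mathrm{diag}(H_{k-3},d_a,0,0)$ and three matrices, one for each $j=a,b,k$, that hold $R_{j-1}^T\vg_j$ in column $j$ and its transpose in row $j$. Each of the three has norm at most $\theta$. Hence $\nrm{H'}\le6\theta$, and $W=X^TH'X$ satisfies $\nrm{W}\le6\theta\chi^2$.

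Because $F_k=X^TH_kX$ and $X$ is upper triangular, $F_k-W$ vanishes outside its trailing $2\times2$ block. The off-diagonal entry of that block is $d_bX_{bb}X_{bk}$, of magnitude at most $7\theta\chi^2$ by \eqref{eq:saving}. Its diagonal entries have magnitude at most $\eta+\nrm{W}\le7\theta\chi^2$, since the diagonal of $F_k$ is bounded by $\eta$. Therefore $\nrm{F_k-W}\le14\theta\chi^2$.
\end{proof}

\begin{theorem}
\label{thm:upper}
Let $n\ge2$ and $\eta=\eta(m,n)$, and assume $4\eta(20\kappa)^{\lfloor2n/3\rfloor}\le1/2$. Then Function 2.2 runs to completion and
\[
\nrm{I_k-Q_k^TQ_k}\le4\eta\,(20\kappa)^{\lfloor2k/3\rfloor},\qquad k=1,\ldots,n.
\]
In particular, \eqref{eq:upper} holds.
\end{theorem}

\begin{proof}
Since $20^{\lfloor2n/3\rfloor}\ge14\sqrt n$, the hypothesis implies $\sqrt n\,\eta\kappa\le0.01$. We use induction on $k$. The bound for $k-1$ allows us to apply Lemma \ref{lem:R}, so $\chi\le4\kappa$. For $k=1$ we have $\nrm{F_1}\le\eta$. For $k=2$, the definition of $\vg_2$ gives $\nrm{\vf_2}\le5\eta\chi$, so $\nrm{F_2}\le6\eta\chi\le4\eta\cdot20\kappa$. For $k\ge3$, apply Lemma \ref{lem:three} and note that $20\chi^2\le(20\kappa)^2$.
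\end{proof}

When $\kappa$ is small enough, \eqref{eq:d2} is a contraction and there is no exponential growth.

\begin{theorem}
\label{thm:small}
For each $\kappa_0<1+\sqrt2$ there are constants $c,C>0$ such that, if $\kappa\le\kappa_0$ and $mn\eps\le c$, then Function 2.2 gives $\omega\le Cmn\eps$.
\end{theorem}

\begin{proof}
By homogeneity take $\nrm{A}=1$, and put $\delta=\sqrt n\,\eta(m,n)=O(mn\eps)$. Implied constants depend only on $\kappa_0$. Suppose that $\nrm{F_{k-1}}\le\theta$, where the constant $\theta\le1/2$ is chosen below. By Lemmas \ref{lem:R} and \ref{lem:H}, $R_k$ and $R_k^{-1}$ have norm $O(1)$, and $\|H_k^{\rm off}\|_F=O(\delta)$.

Let $j\le k$, and let $\vx^*$ be the exact solution of $A_{j-1}^TA_{j-1}\vx^*=A_{j-1}^T\va_j$. Put $\vv=(-\vx^{*T},1)^T$ and $G=A_j^TA_j$. Then $G\vv$ is a positive multiple of $\ve_j$, so the Kantorovich inequality gives
\[
\frac1{\nrm{\vv}}=\frac{\vv^TG\vv}{\nrm{\vv}\nrm{G\vv}}\ge\frac{2\kappa_0}{1+\kappa_0^2}.
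\]
That is, $\nrm{\vx^*}\le(\kappa_0-\kappa_0^{-1})/2<1$.

The vector $\vx_j$ solves $R_{j-1}^TR_{j-1}\vx_j=R_{j-1}^T\vs_j$. By \eqref{eq:H}, this system differs by $O(\theta+\delta)$ from the one for $\vx^*$. We may therefore choose $\theta$ and $c$ so that $\nrm{\vx_j}^2\le\xi$ for a constant $\xi<1$. Now \eqref{eq:d2} gives
\[
|d_j|\le\xi\max_{i<j}|d_i|+O(\delta),
\]
so $d_j=O(\delta)$ for all $j\le k$. Thus $\nrm{F_k}\le\nrm{R_k^{-1}}^2\nrm{H_k}=O(\delta)$. This is at most $\theta$ if $c$ is small enough, which closes the induction on $k$.
\end{proof}

\subsection{Lower Bounds for Function 2.2}
\label{sec:lower}

Each of our examples is an upper triangular matrix with positive diagonal, with one or two extra rows on top. The extra rows are numbered $0$ and $-1$, so that $\va_k$ vanishes below row $k$. The same is then true of $\vq_k$. The vector $\vy$ at step $k$ retains the entry $a_{kk}$ exactly, so there is no breakdown. Zero rows cause no rounding errors, so Lemma \ref{lem:step} may be used at step $k$ with
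\[
\eta_k=\eta(k+2,k)=3(k+6)\sqrt k\,\eps .
\]
We may assume $\nrm{F_k}\le1/2$ at every step, since otherwise the lower bound being proved already holds.

The columns come in groups. The group that follows column $k$ is tied to the earlier ones through a single vector $\vw$ that vanishes below row $k$. With the computed $Q_k$, define in exact arithmetic
\begin{equation}
\vz=(I-Q_kQ_k^T)\vw,\qquad\beta=\vw^T\vz .
\label{eq:zbeta}
\end{equation}
We call $\vz$ the \emph{residual} of $\vw$. Expanding the products shows that
\begin{equation}
\nrm{\vz}^2-\beta=(Q_k^T\vw)^TF_k(Q_k^T\vw),\qquad\nrm{Q_k^T\vw}^2=\nrm{\vw}^2-\beta .
\label{eq:alpha}
\end{equation}

The \emph{exact continuation} from step $k$ consists of the vectors $\bar\vy_l$ and $\bar\vq_l=\bar\vy_l/\nrm{\bar\vy_l}$, $l>k$, that Function 2.2 would produce from the computed $Q_k$ if it made no further rounding errors.

\begin{lemma}
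\label{lem:cont}
If $l>k$, $\nrm{F_{l-1}}\le1/2$ and $\eta_l\le\eta\le0.01$, then
\[
\nrm{\vq_l-\bar\vq_l}\le\eta+\frac{\nrm{\va_l}}{\nrm{\bar\vy_l}}\Bigl(4\eta+4.02\sum_{k<i<l}\nrm{\vq_i-\bar\vq_i}\Bigr).
\]
\end{lemma}

\begin{proof}
We have $\nrm{\vq_i\vq_i^T-\bar\vq_i\bar\vq_i^T}\le2.01\nrm{\vq_i-\bar\vq_i}$. With \eqref{eq:proj} this gives
\[
\nrm{r_{ll}\vq_l-\bar\vy_l}\le\nrm{\va_l}\Bigl(2\eta+2.01\sum_{k<i<l}\nrm{\vq_i-\bar\vq_i}\Bigr).
\]
Normalizing the two vectors multiplies their distance by at most $2/\nrm{\bar\vy_l}$. Finally, $\vq_l$ is within $\eta$ of its normalization.
\end{proof}

The matrices that attain the exponent are chains of copies of the L\"auchli matrix \cite{Lau61}, which Bj\"orck \cite{Bjo67} used to compare classical and modified Gram--Schmidt.

\begin{theorem}
\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. For all $t\ge10$, $n\ge3$ and $\kappa_0\ge C$, there is an $(n+1)\times n$ floating point matrix with $\kappa\le\kappa_0$ for which Function 2.2 satisfies \eqref{eq:lower}.
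\end{theorem}

\begin{proof}
Let $\mu$ and $\sigma$ be the powers of two with $25/\kappa_0\le\mu<50/\kappa_0$ and $\sigma^2\in\{\eps/4,\eps/2\}$. The matrix begins with the first two, or all three, of
\begin{equation}
\va_1=\ve_1+\sigma\ve_0,\qquad\va_2=\ve_1+\mu\ve_2,\qquad\va_3=\ve_1+\mu\ve_3 .
\label{eq:seed}
\end{equation}
When $k$ columns are present, we set $\vw=\ve_{k-1}+\ve_k$ and append the group
\begin{equation}
\va_{k+1}=\vw+\ve_{k+1},\quad\va_{k+2}=\va_{k+1}+\mu\ve_{k+2},\quad\va_{k+3}=\va_{k+1}+\mu\ve_{k+3}.
\label{eq:group}
\end{equation}
In the last group, $\mu$ may be replaced by a larger power of two not exceeding $1/2$. Any remaining columns are $\va_l=\ve_l$.

\emph{Condition number.} Let $T$ be the triangular matrix left when row $0$ is deleted. Solving \eqref{eq:seed}--\eqref{eq:group} for the coordinate vectors shows that all absolute row and column sums of $T^{-1}$ are at most $5/\mu$. Those of $A$ are at most $5$. Hence $\kappa\le25/\mu\le\kappa_0$.

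\emph{The first columns.} Since $\fl(1+\sigma^2)=1$, we get $\vq_1=\va_1$. The vectors $\vy$ at steps 2 and 3 are then exactly $\mu\ve_2-\sigma\ve_0$ and $\mu\ve_3-\sigma\ve_0$. To within one percent,
\begin{equation}
\vq_1^T\vq_2=-\frac{\sigma^2}{(\mu^2+\sigma^2)^{1/2}},\qquad\vq_2^T\vq_3=\frac{\sigma^2}{\mu^2+\sigma^2}.
\label{eq:seedloss}
\end{equation}
If $\sigma>\mu/20$, these three columns already give $\omega\ge1/500$. Otherwise $\nrm{\vq_i-\ve_i}\le0.1$ for $i\le3$, and
\begin{equation}
|\vq_1^T\vq_2|\ge\eps/(5\mu),\qquad|\vq_2^T\vq_3|\ge\eps/(5\mu^2).
\label{eq:seedloss2}
\end{equation}

\emph{One group.} Let $\phi=\vq_{k-1}^T\vq_k$ and $\eta=\eta_{k+3}$. We claim that there are absolute constants $c_1,C_1>0$ such that
\begin{equation}
\nrm{\vq_i-\ve_i}\le0.1\ \ (i=k-1,k),\qquad C_1\eta\le|\phi|\le c_1\mu^2
\label{eq:hyp}
\end{equation}
implies
\begin{equation}
\nrm{\vq_i-\ve_i}\le0.1\ \ (i=k+2,k+3),\qquad|\vq_{k+2}^T\vq_{k+3}|\ge|\phi|/\mu^2 .
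\label{eq:concl}
\end{equation}
Only the last two entries of $Q_k^T\vw$ are nonzero, and both lie within $0.15$ of $1$. By \eqref{eq:alpha}, the number $\alpha=\nrm{\vz}^2-\beta$ therefore satisfies $1.4|\phi|\le|\alpha|\le3|\phi|$ if $C_1$ is large. Put $x=\alpha/\mu^2$, so that $|x|\le3c_1$.

Let $\rho^2=1+\nrm{\vz}^2$ and $\xi=\alpha/\rho$. In the exact continuation, $\bar\vq_{k+1}=(\ve_{k+1}+\vz)/\rho$. Its inner product with each of the three new columns is $(1+\beta)/\rho=\rho-\xi$. Hence
\begin{align*}
\bar\vy_{k+2}&=\mu\ve_{k+2}+\xi\bar\vq_{k+1},\\
\bar\vy_{k+3}&=\mu\ve_{k+3}+\xi\bar\vq_{k+1}-\frac{\alpha-\xi^2}{(\mu^2+\xi^2)^{1/2}}\,\bar\vq_{k+2}.
\end{align*}
Since $|\xi|/\mu\le|x|$, the last fraction equals $\mu(x+O(x^2))$. Thus, with absolute implied constants,
\[
\bar\vq_{k+2}=\ve_{k+2}+O(x),\quad\bar\vq_{k+3}=\ve_{k+3}+O(x),\quad\bar\vq_{k+2}^T\bar\vq_{k+3}=-x+O(x^2).
\]
The three vectors $\bar\vy_l$ have norms at least $1$, $\mu$ and $\mu$. By Lemma \ref{lem:cont}, the computed $\vq_l$ differ from the $\bar\vq_l$ by $O(\eta)$, $O(\eta/\mu)$ and $O(\eta/\mu^2)$, and $\eta/\mu^2\le|x|/C_1$. This proves \eqref{eq:concl} for large $C_1$ and small $c_1$.

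\emph{The chain.} Begin with two columns of \eqref{eq:seed} if $n\equiv2\pmod3$, and with three otherwise. If $C$ is large, then $\mu\le1/2$, and \eqref{eq:seedloss2} gives $|\phi|\ge C_1\eta$ at the start. This inequality persists, because each group multiplies $|\phi|$ by at least $4$ and $\eta$ by at most $2$.

Append groups as long as there is room and $|\phi|\le c_1\mu^2$. If we run out of room, \eqref{eq:seedloss2} and \eqref{eq:concl} give
\[
\omega\ge\tfrac15\eps\mu^{-\lfloor2n/3\rfloor}.
\]
Otherwise we reach $|\phi|>c_1\mu^2$ with room for another group. Either $|\phi|\ge c_1/4$ already, or there is a power of two $\mu'\in(\mu,1/2]$ with $c_1\mu'^2/4<|\phi|\le c_1\mu'^2$. In the second case one group with parameter $\mu'$ gives $\omega\ge c_1/4$.
\end{proof}

\subsection{Failure of Function 2.2 on a Well-Conditioned Matrix}
\label{sec:example}

The matrix \eqref{eq:example} is built from groups of two columns. Their exact continuation can be written down.

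\begin{lemma}
\label{lem:pair}
Let $Q_k$ be any matrix and $\vw$ any vector, both vanishing below row $k$, and let $\vz$ and $\beta$ be given by \eqref{eq:zbeta}. Let $\va_{k+1}=\ve_{k+1}+\vw$ and $\va_{k+2}=\ve_{k+2}-\vw$. Put
\[
\rho_1^2=1+\nrm{\vz}^2,\qquad\xi=\beta/\rho_1^2,\qquad\rho_2^2=1+\xi^2+(1-\xi)^2\nrm{\vz}^2 .
\]
Then
\begin{equation}
\bar\vq_{k+1}^T\bar\vq_{k+2}=(\beta-\nrm{\vz}^2)/(\rho_1\rho_2).
\label{eq:pairloss}
\end{equation}
If $x=\max\{|\beta|,\nrm{\vz}\}\le1/8$, then the residual $\bar\vz^+$ of $\vw^+=\ve_{k+1}+\ve_{k+2}$ with respect to $(Q_k,\bar\vq_{k+1},\bar\vq_{k+2})$ satisfies
\begin{equation}
\nrm{\bar\vz^++\beta\vw^+}\le3.1x^2 .
\label{eq:pairmap}
\end{equation}
\end{lemma}

\begin{proof}
Direct calculation gives
\[
\bar\vq_{k+1}=\frac{\ve_{k+1}+\vz}{\rho_1},\qquad\bar\vq_{k+2}=\frac{\ve_{k+2}+\xi\ve_{k+1}-(1-\xi)\vz}{\rho_2},
\]
and \eqref{eq:pairloss} follows. With $p_i=1-\rho_i^{-2}$ we obtain $\bar\vz^++\beta\vw^+=\zeta_1\ve_{k+1}+\zeta_2\ve_{k+2}+\zeta_3\vz$, where
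\begin{align*}
\zeta_1&=(\beta-\xi)+(p_1-\xi^2)+\xi(1+\xi)p_2,\\
\zeta_2&=(\beta-\xi)+(1+\xi)p_2,\\
\zeta_3&=p_1-p_2-\xi^2(1-p_2).
\end{align*}
For $x\le1/8$ we have $|\xi|\le x$, $|\beta-\xi|\le x^3$, $0\le p_1\le x^2$ and $0\le p_2\le2.27x^2$. Hence $|\zeta_1|\le1.45x^2$, $|\zeta_2|\le2.7x^2$ and $\nrm{\zeta_3\vz}\le0.41x^2$. The three terms are mutually orthogonal, which gives \eqref{eq:pairmap}.
\end{proof}

Since $\nrm{\vw^+}^2=2$, each group multiplies $\beta$ by about $-2$. While $\beta$ is a small multiple of $\eps$, new rounding errors could cancel this growth. The next lemma excludes that by following the first 46 columns operation by operation. Put $\vw_j=\ve_{2j-1}+\ve_{2j}$, so that the columns of \eqref{eq:example} are $\va_1=\ve_1+\sigma\ve_{-1}$, $\va_2=\ve_2+\sigma\ve_0$, and
\[
\va_{2j+1}=\ve_{2j+1}+\vw_j,\qquad\va_{2j+2}=\ve_{2j+2}-\vw_j\qquad(1\le j<t).
\]

\begin{lemma}
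\label{lem:start}
Let $t\ge53$ and apply Function 2.2 to \eqref{eq:example}. For $3\le j\le23$, with $B=-(-2)^j\eps$,
\[
\vq_{2j-1}=\ve_{2j-1}+\vh,\qquad\vq_{2j}=\ve_{2j}+b\,\ve_{2j-1}+\vh',
\]
where $\vh$ and $\vh'$ vanish below row $2j-2$, and
\[
|b-B|\le B^2,\qquad\nrm{\vh},\nrm{\vh'}\le|B|,\qquad\nrm{\vh+\vh'}\le|B|/10 .
\]
\end{lemma}

\begin{proof}
The spacing of the floating point numbers is $2\eps$ just above $1$ and $\eps$ just below it. Thus $\fl(1+\sigma^2)=1+2\eps$, and the square root of this number rounds to $1$. So $\vq_1=\va_1$ and $\vq_2=\va_2$.

At steps 3 and 4, $\vy$ is exactly $\ve_3-\sigma(\ve_{-1}+\ve_0)$ and $\ve_4+\sigma(\ve_{-1}+\ve_0)$. The sums of squares round to $1+4\eps$, and the norms round to $1+2\eps$. With $\sigma'=\fl(\sigma/(1+2\eps))$,
\[
\vq_3=(1-2\eps)\ve_3-\sigma'(\ve_{-1}+\ve_0),\qquad\vq_4=(1-2\eps)\ve_4+\sigma'(\ve_{-1}+\ve_0).
\]
At step 5, entries 3 and 4 of $\vy$ are computed values of $1-(1-2\eps)^2$, so each is $4\eps$ or $4\eps-4\eps^2$. At step 6 those entries are within $50\eps^2$ of $-4\eps$, and entry 5 is within $16\eps^2$ of $8\eps$. In both steps, entries 1 and 2 vanish, entries $-1$ and $0$ have magnitude at most $10\eps\sigma$, and the computed norm is $1$. This proves the case $j=3$.

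Assume the assertion for some $j\le22$. Then $B$ is a multiple of $2\eps$, $\eps|B|\le B^2/8$, and $B^2\le\eps/512$. At step $2j+1$ the only nonzero entries of $\vs$ are $1$ and $\fl(1+b)=1+B$. Entries $2j-1$ and $2j$ of $\vy$ are the computed values of
\[
1-1-(1+B)b\qquad\mbox{and}\qquad1-(1+B).
\]
The second is exactly $-B$. In the first, $(1+B)b$ is within $2.1B^2$ of $B$. If it were equal to $B$, every partial sum, in any order, would be one of the floating point numbers $0$, $\pm B$, $\pm1$, $\pm1\pm B$. The actual deviations are less than $\eps/2$, so a partial sum near $\pm1$ is rounded exactly to that nominal value. Any other rounding commits an error of at most $1.1\eps|B|\le0.14B^2$. The first entry is therefore within $2.6B^2$ of $-B$.

The earlier entries of $\vy$ are computed values of $-\vh-(1+B)\vh'$. Altogether,
\[
\vy=\ve_{2j+1}+\vh_+,\qquad\nrm{\vh_++B\vw_j+(\vh+\vh')}\le10B^2 .
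\]
The squares of the entries of $\vh_+$ sum to less than $\eps/2$. So the computed norm is $1$, and $\vq_{2j+1}=\vy$.

At step $2j+2$ the nonzero entries of $\vs$ are $-1$, $-(1+B)$ and $s'=\fl(-\vw_j^T\vh_+)$, where $|s'-2B|\le3B^2$. Entry $2j+1$ of $\vy$ is $b_+=-s'$, so $|b_++2B|\le(2B)^2$. The sums for the earlier entries are the negatives of those at step $2j+1$, with the additional term $-s'\vh_+$. The entries of this term have magnitude at most $2.1B^2$, so the same argument shows that entries $2j-1$ and $2j$ are within $5B^2$ of $B$, and
\[
\vy=\ve_{2j+2}+b_+\ve_{2j+1}+\vh_+',\qquad\nrm{\vh_+'-B\vw_j-(\vh+\vh')}\le10B^2 .
\]
Again the computed norm is $1$. Finally, $\nrm{\vh_+},\nrm{\vh_+'}\le2|B|$ and $\nrm{\vh_++\vh_+'}\le20B^2\le|2B|/10$. This is the assertion for $j+1$.
\end{proof}

\begin{theorem}
\label{thm:example}
For every $t\ge53$, the matrix \eqref{eq:example} has $\kappa<5.83$, and Function 2.2 applied to it gives $\nrm{I-Q^TQ}>0.1$.
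\end{theorem}

\begin{proof}
Without its first two rows the matrix is $I+Z$, where $\nrm{Z}=2$ and $Z^2=0$, because $N^2=0$. Such a matrix is orthogonally similar to a direct sum of ones and blocks $\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ with $0\le z\le2$. Its singular values therefore lie in $[\sqrt2-1,\sqrt2+1]$. Hence $\kappa\le(3+2\sqrt2)(1+\sigma^2)<5.83$.

Suppose that $\omega\le0.1$, and note that $\eta_{2t}<10^{-12}$. Let $\vz_j$ and $\beta_j$ be given by \eqref{eq:zbeta} for $Q_{2j}$ and $\vw_j$. Put
\[
x_j=|\beta_j|,\qquad\nu_j=145\,\eta_{2j+2}/x_j .
\]
For $j=23$, Lemma \ref{lem:start} gives $\beta_j=-2b-b^2$ and
\[
\vz_j=-b(1+b)\ve_{2j-1}-b\,\ve_{2j}-\vh-(1+b)\vh'.
\]
Thus $0.99\le x_{23}/(2^{24}\eps)\le1.01$. Since $\eta_{48}<1123\eps$, the conditions
\begin{equation}
\nrm{\vz_j}\le x_j,\qquad\nu_j\le0.01
\label{eq:cone}
\end{equation}
hold for $j=23$.

Let $23\le j<t$, and assume \eqref{eq:cone}. Write $\eta=\eta_{2j+2}$. In Lemma \ref{lem:cont} we have $\nrm{\va_l}=\sqrt3$ and $\nrm{\bar\vy_l}\ge1$, so
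\begin{equation}
\nrm{\vq_{2j+1}-\bar\vq_{2j+1}}\le8\eta,\qquad\nrm{\vq_{2j+2}-\bar\vq_{2j+2}}\le64\eta .
\label{eq:864}
\end{equation}
These errors change the residual of $\vw_{j+1}$ by at most $\sqrt2\cdot2.01\cdot72\eta\le205\eta$. If also $x_j\le1/8$, then Lemma \ref{lem:pair} gives
\begin{gather}
\nrm{\vz_{j+1}+\beta_j\vw_{j+1}}\le3.1x_j^2+205\eta\le x_j/2,\label{eq:znext}\\
|\beta_{j+1}+2\beta_j|\le2x_j(2.2x_j+\nu_j).\label{eq:bnext}
\end{gather}
It follows that $1.4x_j\le x_{j+1}\le2.6x_j$. Splitting $\vz_{j+1}$ into its components along and orthogonal to $\vw_{j+1}$, and using \eqref{eq:znext}, gives
\[
\nrm{\vz_{j+1}}^2\le x_{j+1}^2/2+x_j^2/4\le x_{j+1}^2 .
\]
Also $\eta_{2j+4}\le1.06\eta$, so $\nu_{j+1}\le0.76\nu_j$. Hence \eqref{eq:cone} holds for $j+1$.

Suppose that $x_j\le1/8$ for all $23\le j\le t-1$. Summing geometric series gives
\[
\sum_{j=23}^{t-2}(2.2x_j+\nu_j)\le\frac{2.2}{8\cdot0.4}+\frac{0.01}{0.24}<\frac34 .
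\]
By \eqref{eq:bnext},
\[
x_{t-1}\ge2^{t-24}x_{23}\prod_{j=23}^{t-2}(1-2.2x_j-\nu_j)\ge\frac{0.99}4>\frac18,
\]
which is impossible. So there is a first $j\le t-1$ with $x_j>1/8$. For this $j$, \eqref{eq:cone} holds and $x=x_j<1/3$. Then $\rho_1\rho_2\le1+2x^2$ in \eqref{eq:pairloss}, and
\[
|\bar\vq_{2j+1}^T\bar\vq_{2j+2}|\ge\frac{x(1-x)}{1+2x^2}>0.106,
\]
since the fraction is increasing on $[1/8,1/3]$. By \eqref{eq:864}, $|\vq_{2j+1}^T\vq_{2j+2}|>0.1$. This contradicts $\omega\le0.1$.
\end{proof}

\subsection{Lower Bounds for Functions 2.3 and 2.4}

For the matrix \eqref{eq:example} we always have $r_{kk}\ge1$ and $\nrm{\va_k}\le\sqrt3$. With $K\ge2$, Function 2.3 never reorthogonalizes, and Theorem \ref{thm:example} applies to it unchanged. To handle smaller thresholds, we spread the coupling between groups over many columns.

\begin{theorem}
\label{thm:selective}
For every $K>1$ there are constants $c,C>0$ with the following property. For every $t\ge C$ there is an $(n+1)\times n$ floating point matrix with $n\le Ct$ and $\kappa\le C$ for which Function 2.3 never reorthogonalizes and gives $\omega\ge c$.
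\end{theorem}

\begin{proof}
Choose a power of two $\tau\le1$ with $1+2\tau^2<K^2$. Choose a power of four $M$ with $\lambda=\tau^4(M-1)\ge2$. Given $k$ columns and a vector $\vw$, a group of width $M$ consists of
\[
\va_{k+i}=\ve_{k+i}+\tau\vw\quad(1\le i\le M),\qquad\ve_++\vv,\qquad\ve_--\vv .
\]
Here $\ve_+=\ve_{k+M+1}$, $\ve_-=\ve_{k+M+2}$, and $\vv=\tau M^{-1/2}\sum_{i=1}^M\ve_{k+i}$. The following group uses $\vw^+=\ve_++\ve_-$.

The matrix starts with $\va_1=\ve_1+\sigma\ve_0$, where $\sigma$ is as in Theorem \ref{thm:lower}. Next comes one group of width $M_0$ with $\vw=\ve_1$, and then $t$ groups of width $M$. The number $M_0$ is a power of four, chosen below independently of $t$.

Each $\vw^+$ is the sum of the last two columns of its group. So, with row $0$ deleted, every coordinate vector is a combination, with bounded coefficients, of columns from its own group and the preceding one. Hence $\kappa$ is bounded independently of $t$. Every $\vy$ has an entry equal to $1$, so $r_{kk}\ge1$, while $\nrm{\va_k}^2\le1+2\tau^2$ for large $t$. Thus for large $t$ there is no reorthogonalization.

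\emph{The first group.} We have $\vq_1=\va_1$, and then $\vq_i=\ve_i-\tau\sigma\ve_0$ exactly for $2\le i\le M_0+1$. For $M_0\le2^t$, the next two vectors $\vy$ are exactly $\ve_\pm\pm\gamma\ve_0$, where $\gamma=\tau^2\sqrt{M_0}\,\sigma$. Let $\vz_j$ and $\beta_j$ belong to the vector $\vw^+$ of group $j$. Then
\begin{equation}
\vz_1=\gamma^2\vw^++O(\eps+\gamma^4),\qquad\gamma^2\ge\tau^4M_0\eps/4,
\label{eq:firstgroup}
\end{equation}
with an absolute implied constant.

The first $M_0+1$ columns of $Q$ receive zero coefficients in all later groups, and rows $1,\ldots,M_0+1$ of all later vectors are zero. These rows and columns may be dropped when applying Lemmas \ref{lem:step} and \ref{lem:cont}. In group $j+1$ we may therefore take $\eta=O(j^{3/2}\eps)$. Here and below, implied constants depend on $\tau$ and $M$ but not on $M_0$.

\emph{A later group.} Suppose that $\nrm{\vz}\le|\beta|$ and that $|\beta|$ is small. Induction on $i$ shows that the exact continuation is
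\[
\bar\vq_{k+i}=\ve_{k+i}+\tau\vz-\tau^2\beta\sum_{1\le l<i}\ve_{k+l}+O(\beta^2),\qquad1\le i\le M.
\]
Indeed, $\bar\vq_{k+l}^T\va_{k+i}=\tau^2\beta+O(\beta^2)$ for $l<i$, and $\nrm{\bar\vy_{k+i}}=1+O(\beta^2)$. The residual of $\vv$ is therefore $O(\beta)$, and its inner product with $\vv$ is
\[
\nrm{\vv}^2-\sum_{i=1}^M(\bar\vq_{k+i}^T\vv)^2=\frac{2\tau^4\beta}M\sum_{i=1}^M(i-1)+O(\beta^2)=\lambda\beta+O(\beta^2).
\]
Apply Lemma \ref{lem:pair} to the last two columns and Lemma \ref{lem:cont} to the whole group. For a constant $C_2$ independent of $M_0$, we obtain
\begin{equation}
\nrm{\vz_{j+1}+\lambda\beta_j\vw^+}\le C_2(\beta_j^2+j^{3/2}\eps).
\label{eq:bundle}
\end{equation}
We take $C_2$ large enough that also $\eta\le C_2j^{3/2}\eps$.

\emph{The chain.} Choose $c_2\le0.01$ so small that \eqref{eq:bundle} is valid for $|\beta_j|\le c_2$, that $C_2c_2\le1/4$, and that $(2\lambda+1)c_2\le1/2$. By \eqref{eq:firstgroup}, we can fix $M_0$ so that, for all large $t$,
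\[
\nrm{\vz_1}\le|\beta_1|\le c_2,\qquad|\beta_1|\ge\eps,\qquad C_2j^{3/2}\eps\le2^{j-3}|\beta_1|\quad(j\ge1).
\]
Suppose that $\nrm{\vz_j}\le|\beta_j|$ and $2^{j-1}|\beta_1|\le|\beta_j|\le c_2$. Then the right side of \eqref{eq:bundle} is at most $|\beta_j|/2$. As in Theorem \ref{thm:example}, it follows that
\[
2|\beta_j|\le|\beta_{j+1}|\le(2\lambda+1)|\beta_j|,\qquad\nrm{\vz_{j+1}}\le|\beta_{j+1}| .
\]
Since $2^t|\beta_1|\ge1$, some $j\le t+1$ has $c_2<|\beta_j|\le1/2$ and $\nrm{\vz_j}\le|\beta_j|$. Now \eqref{eq:alpha} gives $\omega\ge(|\beta_j|-\beta_j^2)/2.5\ge c_2/5$.
\end{proof}

The saving in Lemma \ref{lem:three} has no analog for blocks. The next example interleaves two chains, so that every block gains a factor of order $\kappa$.

\begin{theorem}
\label{thm:block}
Let $s\ge2$. For every sufficiently small power of two $\mu$, and then for all sufficiently large $t$, there is a floating point matrix with $s$ blocks of at most two columns and $\kappa\le25/\mu$ for which Function 2.4 gives
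\[
\omega\ge\tfrac18\eps\,\mu^{-(s-1)}.
\]
\end{theorem}

\begin{proof}
Use the coordinate vectors $\ve_0,\ve_1,\ve_2,\ve_3,\ve_3',\ldots,\ve_s,\ve_s'$, in this order. Let $B_1=\va_1$ and $B_2=\va_2$ be as in \eqref{eq:seed}, and let
\begin{align*}
B_3&=(\ve_1+\mu\ve_3,\ \ \ve_2+\ve_3'),\\
B_k&=(\ve_{k-2}+\ve_{k-1}'+\mu\ve_k,\ \ \ve_{k-1}+\ve_k')\qquad(4\le k\le s).
\end{align*}
With row $0$ deleted, $\mu\ve_k$ is the difference of two columns for $k\ge2$, and $\ve_k'$ is a column minus $\ve_{k-1}$. Counting row and column sums as in Theorem \ref{thm:lower} gives $\kappa\le25/\mu$.

Fix $\mu$ and let $\eps\to0$. Constants in $O(\cdot)$ depend only on $s$ and $L_1$, while those in $O_\mu(\cdot)$ and $o(\cdot)$ may also depend on $\mu$. At each step, with $F=U^TU-I$,
\begin{equation}
\hat Q\hat R=(I-UU^T)B_k+O(\eps),\qquad U^T\hat Q\hat R=-FU^TB_k+O(\eps).
\label{eq:blockstep}
\end{equation}
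By induction on $k$, each column of $Q$ tends to the corresponding coordinate vector, $\hat R\to\mathrm{diag}(\mu,1)$ for $k\ge3$, and $F=O_\mu(\eps)$.

Let $\vp_k$ be the first column of block $k$ of $Q$, and let $\phi_k=\vp_{k-1}^T\vp_k$. For $k\ge3$, take the entry of the second equation in \eqref{eq:blockstep} that lies in the first column and in the row belonging to $\vp_{k-1}$. In the limit, the first column of $U^TB_k$ has a one in the position of $\vp_{k-2}$. For $k\ge4$ it has another in the position of the second column of block $k-1$, and its remaining entries are zero. Entries of $F$ within a block are $O(\eps)$. Therefore
\[
\mu\phi_k=-\phi_{k-1}+O(\eps)+o(\eps).
\]
By \eqref{eq:seedloss2}, $|\phi_2|\ge\eps/(5\mu)$. Hence $|\phi_s|\ge\eps\mu^{-(s-1)}(1/5-O(\mu)-o(1))$.
\end{proof}

\subsection{Interpreting the Bounds}

The recurrence \eqref{eq:d2} explains why the condition number says so little about CGS. Up to rounding errors, $d_j=\nrm{\va_j}^2-\nrm{\vs_j}^2-r_{jj}^2$ is the amount by which step $j$ violates the Pythagorean theorem. The entries of $\vx_j$ approximate the coefficients of the least squares fit of $\va_j$ by the earlier columns. Apart from forcing terms,
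\[
d_j=-\sum_{i<j}x_{ij}^2d_i .
\]
If the coefficients were not squared, the solutions of $d_j=\sum_{i<j}x_{ij}d_i$ would be controlled by $R$ and $R^{-1}$, and hence by $\kappa$. Squaring destroys the cancellation on which that control depends.

In \eqref{eq:example}, each column is fitted by plus or minus the sum of the two columns of the preceding group. So $d_j$ is multiplied by $-2$ from one group to the next. In \eqref{eq:group} the multiplier is $-2/\mu^2$. CGS--P avoids the recurrence by choosing $r_{jj}$ so that $d_j$ is negligible, at the price of an inexact normalization of $\vq_j$.

The same quantities show that $R$ can be as inaccurate as $Q$. For the matrix \eqref{eq:example}, let $k$ be the first index with $\nrm{F_k}>0.1$. By \eqref{eq:back}, $\sigma_{\min}^2(R_k)\ge0.17/(1+\nrm{F_k})$, so $\nrm{H_k}>0.015$. Hence
\[
\nrm{A^TA-R^TR}>0.01 .
\]

Finally, the matrices of Theorems \ref{thm:example} and \ref{thm:selective} have bounded $\kappa$ and $O(\log(1/\eps))$ rows and columns. For them, every expression $\eps\,\mathrm{poly}(m,n)f(\kappa_0)$ with a fixed $\kappa_0\ge\kappa$ tends to zero with $\eps$, while $\omega$ does not. No step suffers serious cancellation, which is why the test in Function 2.3 detects nothing.

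\section{Conclusions}
\label{sec:conclusions}

The worst-case loss of orthogonality of classical Gram--Schmidt is of order $\eps\kappa^{\lfloor2n/3\rfloor}$ for $n$ columns, and that of its block form is of order $\eps\kappa^{s-1}$ for $s$ blocks. Exponential growth with $n$ already occurs for $\kappa<6$, and no fixed threshold $K>1$ for selective reorthogonalization prevents failure at bounded condition number. The second projection in the algorithms of \cite{Abd71,Gir05,BaSm13} therefore cannot safely be dropped on the grounds that $A$ is well conditioned or that each step has little cancellation.

One constant remains undetermined. Consider the supremum of those $\kappa_0$ for which $\omega\le\mathrm{poly}(m,n)\eps$ holds for all matrices with $\kappa\le\kappa_0$. Theorems \ref{thm:small} and \ref{thm:example} place it between $1+\sqrt2$ and $3+2\sqrt2$, and we do not know its exact value.

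\end{document}
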